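\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{L^2_{F^{-1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\begin{center}
\textbf{A PATHWISE PROOF OF THE FRACTIONAL DIFFUSION LIMIT\\ FOR A STOCHASTIC KINETIC EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\footnotesize De Moor showed that the density of a linear kinetic equation with a heavy-tailed equilibrium and a fast random potential converges in law to the solution of a stochastic fractional heat equation. We give a short proof that treats the kinetic equation one noise path at a time. An exponential weight, applied to the slow particles only, yields an energy estimate controlled by the primitive of the potential. The theorem then follows from weak compactness and the invariance principle for this primitive. No perturbed test function, moment estimate on the solution or martingale problem is needed.
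\end{abstract}

\section{Introduction}
Fix $0<\alpha<2$. This note concerns the limit $\eps\to0$ in the kinetic problem
\begin{equation}\label{eq}
\partial_tf^{\eps}+\eps^{1-\alpha}v\cdot\nabla_xf^{\eps}=\eps^{-\alpha}Lf^{\eps}+\eps^{-\frac{\alpha}{2}}m^{\eps}f^{\eps},\qquad f^{\eps}(0)=f^{\eps}_0,
\end{equation}
for $t\geq0$ and $x,v\in\R^d$. The potential is $m^{\eps}(t,x)=m_{t/\eps^{\alpha}}(x)$, where $m$ is the Markov process described in Section \ref{secm}. Collisions are modelled by
$$Lf=\rho F-f,\qquad \rho=\int_{\R^d}f\,\dd v.$$
The equilibrium $F$ is a bounded, even, almost everywhere positive probability density with
\begin{equation}\label{tail}
|v|^{d+\alpha}F(v)\to\kappa_0>0\quad\text{as }|v|\to\infty.
\end{equation}

Without noise, the limit is a fractional heat equation. This was proved by Mellet, Mischler and Mouhot \cite{MMM} with a Laplace--Fourier transform, and by Mellet \cite{mellet} with a moment method. The stochastic limit is due to De Moor \cite{DM}, whose proof is the only one we know. It combines the moment method with the perturbed test functions of Papanicolaou, Stroock and Varadhan \cite{psv}, in the form developed by Debussche and Vovelle \cite{DV} for $\alpha=2$ and bounded velocities. It uses five correctors, moment bounds, a tightness argument and the identification of a martingale problem.

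We reprove De Moor's theorem by separating the analysis from the probability. Let
\begin{equation}\label{defB}
B^{\eps}_t:=\eps^{-\frac{\alpha}{2}}\int_0^tm^{\eps}(s,\cdot)\,\dd s.
\end{equation}
We show, as a deterministic fact, that the densities converge whenever $B^{\eps}$ converges and $\eps^{\alpha}\partial_tB^{\eps}\to0$. It then suffices to know that $B^{\eps}$ converges in law to a Wiener process.

Multiplying $f^{\eps}$ by $e^{-B^{\eps}}$ removes the singular potential, but creates a term $v\cdot\nabla_xB^{\eps}$ that the collisions cannot absorb when $v$ is large. We therefore apply this factor only to the \emph{slow} particles, those with $\eps|v|\leq r$ for a small fixed $r$. The other particles have equilibrium mass $O(\eps^{\alpha})$, so the potential acting on them is harmless. This single change of unknown gives both the energy estimate and a weak formulation in which one can pass to the limit.

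The other ingredients are borrowed. The exponential change of unknown goes back to Doss \cite{doss} and Sussmann \cite{sussmann}; see Barbu and R\"ockner \cite{BR} for stochastic PDEs. Combining an invariance principle with continuity in the driving path is a familiar strategy, used for instance by Kelly and Melbourne \cite{KM}. Taking the weak limit of the dissipation is the classical route to ordinary diffusion limits, as in \cite{DGP}. The closest antecedent of our energy estimate is due to Rakotonirina-Ricquebourg \cite{RR}; see also \cite{BRR}. For $\alpha=2$ and bounded velocities, he bounds the solution in terms of the $C^1$ norm of the integrated noise, and then identifies the limit by perturbed test functions. We claim no novelty for the exponential weight itself. What we add is the velocity cut-off and the resulting pathwise passage to the limit.

For other approaches to the problem without noise, see the probabilistic works \cite{BB,JKO} and the recent Wild sum method of Ca\~nizo, Mischler and Tassi \cite{CMT}.

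\section{Preliminaries and main result}
\subsection{Notations}
The space $\LL$ has norm $\|f\|^2=\iint f^2F^{-1}\,\dd v\,\dd x$. We write $L^2_x=L^2(\R^d)$, with scalar product $(\cdot,\cdot)$. By the Cauchy--Schwarz inequality, $\|\rho\|_{L^2_x}\leq\|f\|$.

The spaces $H^s$ and $W^{1,\infty}$ are taken over $\R^d$. The Banach algebra $W^{1,\infty}$ acts boundedly by multiplication on $L^2_x$ and $H^1$, hence on $H^{\alpha/2}$ by interpolation.

For $\eta>0$, $S^{-\eta}$ is the completion of $L^2_x$ for the norm $\|(-\Delta+|x|^2)^{-\eta/2}u\|_{L^2_x}$. The embedding $L^2_x\subset S^{-\eta}$ is compact, because $-\Delta+|x|^2$ has compact resolvent.

A hat denotes the unitary Fourier transform in $x$. The constant $c_{d,\alpha}$ of the fractional Laplacian is determined by
\begin{equation}\label{cda}
c_{d,\alpha}\int_{\R^d}\frac{1-\cos(w\cdot\xi)}{|w|^{d+\alpha}}\,\dd w=|\xi|^{\alpha}.
\end{equation}
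By Plancherel's identity, the bilinear form of $(-\Delta)^{\frac{\alpha}{2}}$ on $H^{\alpha/2}$ is
\begin{equation}\label{form}
\D(u,\psi):=\int|\xi|^{\alpha}\hat u\,\overline{\hat\psi}\,\dd\xi=\frac{c_{d,\alpha}}{2}\iint\frac{(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{d+\alpha}}\,\dd x\,\dd y.
\end{equation}

\subsection{The random perturbation}\label{secm}
Let $m$ be a measurable stationary Markov process with values in a set $E\subset W^{1,\infty}$. Denote its filtration by $(\mathcal F_t)$, its marginal law by $\nu$ and its transition semigroup by $e^{tM}$. We keep three of the assumptions of \cite{DM}.

First, there are nonzero functions $\eta_i\in W^{1,\infty}$ and measurable maps $n_i:E\to\R$ such that, for all $n\in E$,
\begin{equation}\label{H1}
n=\sum_{i\in\N}n_i(n)\eta_i,\qquad S:=\sum_{i\in\N}\|\eta_i\|_{W^{1,\infty}}<\infty,\qquad |n_i|\leq K,\qquad\int_En_i\,\dd\nu=0.
\end{equation}
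Second, there is $\mu>0$ such that every bounded measurable $g$ with $\int_Eg\,\dd\nu=0$ satisfies
\begin{equation}\label{H2}
\|e^{tM}g\|_{\infty}\leq e^{-\mu t}\|g\|_{\infty},\qquad t\geq0.
\end{equation}
We may therefore define
$$g_i:=\int_0^{\infty}e^{tM}n_i\,\dd t,\qquad\gamma_{ij}:=\int_E(n_ig_j+n_jg_i)\,\dd\nu,$$
with $|g_i|\leq K/\mu$ and $|\gamma_{ij}|\leq2K^2/\mu$. The covariance kernel of the limiting noise is
$$k(x,y):=\int_0^{\infty}\E\big[m_0(x)m_t(y)+m_0(y)m_t(x)\big]\,\dd t=\sum_{i,j}\gamma_{ij}\eta_i(x)\eta_j(y).$$
Its diagonal $H(x):=k(x,x)$ is bounded. The third assumption is
\begin{equation}\label{H3}
H\in L^1(\R^d).
\end{equation}
In \cite{DM} this follows from the hypothesis that $m_0$ and $\sum_ig_i(m_0)\eta_i$ belong to $L^2(\Omega,L^2_x)$, since $H$ is twice the expectation of their product. The hypotheses made there on the domain of $M$ will not be used.

Let $Q$ be the operator on $L^2_x$ with kernel $k$. We shall see in Section \ref{secdrive} that $k$ is a covariance, so that $Q$ is nonnegative with trace $\int H$.

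\subsection{Resolution of the kinetic equation}
Fix $T>0$. A \emph{path} is a function $B\in C([0,T],W^{1,\infty})$ with $B_0=0$. It is \emph{regular} if $\partial_tB\in L^{\infty}((0,T)\times\R^d)$. For a regular path $B^{\eps}$, consider
\begin{equation}\label{eqB}
\partial_tf^{\eps}+\eps^{1-\alpha}v\cdot\nabla_xf^{\eps}=\eps^{-\alpha}Lf^{\eps}+(\partial_tB^{\eps})f^{\eps},\qquad f^{\eps}(0)=f_0^{\eps}\in\LL.
\end{equation}
Equation \eqref{eq} is the case \eqref{defB}, in which $\|\partial_tB^{\eps}\|_{\infty}\leq KS\eps^{-\alpha/2}$.

Free transport is a unitary group on $\LL$, and the right-hand side of \eqref{eqB} is a bounded linear perturbation. Picard iteration thus gives a unique mild solution $f^{\eps}\in C([0,T],\LL)$, which is measurable in $\omega$ in the case \eqref{defB}. Duhamel's formula says that \eqref{eqB} holds in integrated form along the characteristics of free transport. In particular, it holds in the sense of distributions.

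\subsection{Main result}
\begin{theorem}[De Moor {\cite[Theorem 2.4]{DM}}]\label{main}
Assume \eqref{H1}--\eqref{H3}. Let $(f_0^{\eps})_{\eps>0}$ be a bounded family in $\LL$ whose densities converge to $\rho_0$ in $L^2_x$, and let $f^{\eps}$ solve \eqref{eq}. For every $T>0$ and $\eta>0$, the density $\rho^{\eps}=\int f^{\eps}\,\dd v$ converges in law in $C([0,T],S^{-\eta})$ to the solution of
\begin{equation}\label{spde}
\dd\rho=-\kappa(-\Delta)^{\frac{\alpha}{2}}\rho\,\dd t+\tfrac12H\rho\,\dd t+\rho\,Q^{\frac12}\dd W_t,\qquad\rho(0)=\rho_0.
\end{equation}
Here $W$ is a cylindrical Wiener process on $L^2_x$, and
$$\kappa=\frac{\kappa_0}{c_{d,\alpha}}\int_0^{\infty}s^{\alpha}e^{-s}\,\dd s.$$
\end{theorem}

\noindent\textbf{Remark} Equation \eqref{spde} is the It\^o form of the Stratonovich equation
$$\dd\rho=-\kappa(-\Delta)^{\frac{\alpha}{2}}\rho\,\dd t+\rho\circ Q^{\frac12}\dd W_t,$$
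which is the limit stated in \cite{DM} just after the theorem. The formula printed for $H$ in the arXiv version of \cite{DM} gives $\pm\frac12k(x,x)$, according to the sign convention for $M^{-1}$. We regard this as a misprint, since the two forms agree only for $H=k(x,x)$, as in \cite{RR}.

\medskip
We deduce Theorem \ref{main} from a deterministic statement. The following definition gives a meaning to $\partial_t\rho=-\kappa(-\Delta)^{\frac{\alpha}{2}}\rho+\rho\,\partial_tB$ for an arbitrary path.

\begin{definition}
Let $B$ be a path. A \emph{solution driven by $B$} is a weakly continuous map $\rho:[0,T]\to L^2_x$ that belongs to $L^2(0,T;H^{\alpha/2})$ and satisfies
\begin{equation}\label{P}
(\rho_t,e^{-B_t}\varphi)=(\rho_0,\varphi)-\kappa\int_0^t\D(\rho_s,e^{-B_s}\varphi)\,\dd s,\qquad t\in[0,T],\ \varphi\in H^1.
\end{equation}
\end{definition}

\begin{theorem}\label{det}
Let $\eps\to0$ along a sequence, and let $B^{\eps}$ be regular paths such that
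\begin{equation}\label{hypB}
B^{\eps}\to B\ \text{ in }C([0,T],W^{1,\infty}),\qquad\eps^{\alpha}\|\partial_tB^{\eps}\|_{\infty}\to0.
\end{equation}
Let $f^{\eps}$ solve \eqref{eqB}, with initial data as in Theorem \ref{main}. Then there is a unique solution $\rho$ driven by $B$, and $\rho^{\eps}\to\rho$ in $C([0,T],S^{-\eta})$ for every $\eta>0$.
\end{theorem}

\noindent\textbf{Notation} The symbol $\lesssim$ hides constants that may depend on $d$, $\alpha$, $F$, $T$, $K$, $\mu$, $\sup_{\eps}\|f_0^{\eps}\|$ and a bound on the paths in $C([0,T],W^{1,\infty})$. They never depend on $\eps$.

\section{The driving process}\label{secdrive}
Set $\omega_i=\|\eta_i\|_{W^{1,\infty}}$, and let $U$ be the Hilbert space of sequences with $\|a\|_U^2=\sum_i\omega_ia_i^2<\infty$. By the Cauchy--Schwarz inequality, $\Lambda a:=\sum_ia_i\eta_i$ defines a bounded operator $\Lambda:U\to W^{1,\infty}$. The path \eqref{defB} is $\Lambda\beta^{\eps}$, where
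$$\beta_i^{\eps}(t):=\eps^{\frac{\alpha}{2}}I_i(t/\eps^{\alpha}),\qquad I_i(t):=\int_0^tn_i(m_s)\,\dd s.$$

\begin{prop}\label{clt}
The process $\beta^{\eps}$ converges in law in $C([0,T],U)$ to a $U$-valued Wiener process $\beta$ with $\E[\beta_i(t)\beta_j(t)]=t\gamma_{ij}$.
\end{prop}
\begin{proof}
We use Gordin's martingale approximation \cite{gordin}. By the Markov property,
$$I_i(t)+g_i(m_t)=\lim_{\tau\to\infty}\E[I_i(\tau)\,|\,\mathcal F_t],$$
so $N_i(t):=I_i(t)+g_i(m_t)-g_i(m_0)$ is a martingale. Its increments $D_i^l=N_i(l)-N_i(l-1)$ form a stationary sequence. Both $|D_i^l|$ and $|I_i(t)-N_i(\lfloor t\rfloor)|$ are at most $K+2K/\mu$. Doob's inequality therefore gives, uniformly in $i$ and $\eps\leq1$,
\begin{equation}\label{doob}
\E\sup_{t\leq T}|\beta_i^{\eps}(t)|^2\lesssim1.
\end{equation}

We have $\E[D_i^lD_j^l\,|\,\mathcal F_{l-1}]=c_{ij}(m_{l-1})$ for a bounded function $c_{ij}$. By \eqref{H2}, the correlations of this sequence decay exponentially, so its Ces\`aro means converge in $L^2(\Omega)$ to its expectation. This expectation equals $l^{-1}\E[N_i(l)N_j(l)]$ for every $l$, and hence equals
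$$\lim_{l\to\infty}\frac1l\E[I_i(l)I_j(l)]=\lim_{l\to\infty}\int_0^l\Big(1-\frac tl\Big)\int_E\big(n_i\,e^{tM}n_j+n_j\,e^{tM}n_i\big)\,\dd\nu\,\dd t=\gamma_{ij}.$$

Now recall the martingale invariance principle \cite[Theorem 7.1.4]{EK}. If $(D^l)$ are uniformly bounded martingale differences in $\R^p$, and the Ces\`aro means of their conditional covariances converge in probability to a constant matrix, then $\tau^{-1/2}\sum_{l\leq\tau t}D^l$ converges in law, as a process, to the Brownian motion with that covariance. Hence any finite set of coordinates of $\beta^{\eps}$ converges as claimed.

The Wiener process $\beta$ exists in $U$ because $\sum_i\omega_i\gamma_{ii}<\infty$. By \eqref{doob},
$$\E\sup_{t\leq T}\sum_{i>p}\omega_i|\beta_i^{\eps}(t)|^2\lesssim\sum_{i>p}\omega_i,$$
and the same bound holds for $\beta$. The remaining coordinates are thus uniformly negligible as $p\to\infty$, which gives convergence in $C([0,T],U)$.
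\end{proof}

The Gaussian field $Z:=\Lambda\beta$ has covariance $(t\wedge s)k(x,y)$. By \eqref{H3}, it is a Wiener process in $L^2_x$ with covariance operator $Q$. Enlarging the probability space if necessary, we write $Z=Q^{\frac12}W$.

\section{The limit equation}
We recall why \eqref{spde} is well posed. Its drift is a bounded linear operator $\mathcal A:H^{\alpha/2}\to H^{-\alpha/2}$ with $\langle\mathcal Au,u\rangle\leq-c\|u\|^2_{H^{\alpha/2}}+C\|u\|^2_{L^2_x}$ for some $c,C>0$. Its noise coefficient is linear, with squared Hilbert--Schmidt norm $\int Hu^2\leq\|H\|_{\infty}\|u\|^2_{L^2_x}$. Under these conditions, the variational existence theorem \cite[Theorem 4.2.4]{PR} gives a unique adapted solution with paths in $C([0,T],L^2_x)\cap L^2(0,T;H^{\alpha/2})$. Its law does not depend on the realization of $W$. It lies in the uniqueness class used in \cite{DM}, so it is the same limit.

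\begin{lemma}\label{ito}
Almost surely, the solution of \eqref{spde} is a solution driven by $Z$.
\end{lemma}
\begin{proof}
Fix $\varphi\in H^1$. The function $\Psi(u,a)=\langle u,e^{-\Lambda a}\varphi\rangle$ is smooth on the Hilbert space $H^{-1}\times U$, and its derivatives are bounded on bounded sets. We may thus apply It\^o's formula \cite[Theorem 4.17]{DPZ} to $\Psi(\rho_t,\beta_t)$. With $\psi=e^{-Z}\varphi$ and $\sum_{i,j}\gamma_{ij}\eta_i\eta_j=H$, it reads
\begin{align*}
\dd(\rho,\psi)={}&-\kappa\D(\rho,\psi)\,\dd t+\tfrac12(H\rho,\psi)\,\dd t+(\rho\,\dd Z,\psi)\\
&-(\rho,\psi\,\dd Z)+\tfrac12(\rho,H\psi)\,\dd t-(H\rho,\psi)\,\dd t.
\end{align*}
All terms but the first cancel. Hence \eqref{P} holds almost surely for a countable dense set of $\varphi$, and then for every $\varphi\in H^1$.
\end{proof}

\begin{lemma}\label{uniq}
For each path $B$ and each $\rho_0\in L^2_x$, there is at most one solution driven by $B$.
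\end{lemma}
\begin{proof}
Let $\rho$ be the difference of two solutions, and let $u=e^{-B}\rho\in L^2(0,T;H^{\alpha/2})$. By \eqref{P}, $u_0=0$ and $\partial_tu\in L^2(0,T;H^{-\alpha/2})$. These properties justify the energy identity \cite[Chapter III, Lemma 1.2]{temam}:
$$\|u_t\|^2_{L^2_x}=-2\kappa\int_0^t\D(e^{B_s}u_s,e^{-B_s}u_s)\,\dd s.$$
We bound the integrand as in Davies' method for heat kernels \cite{davies,CKS}. With $\delta=B_s(x)-B_s(y)$, the numerator in \eqref{form} equals
$$(u_s(x)-u_s(y))^2-2(\cosh\delta-1)u_s(x)u_s(y).$$
Since $0\leq\cosh\delta-1\lesssim1\wedge|x-y|^2$ and $2|u_s(x)u_s(y)|\leq u_s(x)^2+u_s(y)^2$, we obtain
$$-\D(e^{B_s}u_s,e^{-B_s}u_s)\lesssim\|u_s\|^2_{L^2_x}.$$
Gronwall's lemma gives $u=0$.
\end{proof}

\section{Uniform bound in $\LL$}
From here until the last proof, everything is deterministic and we work under the hypotheses of Theorem \ref{det}. Choose $R\geq1$ such that $\|B^{\eps}_t\|_{\infty}+\|\nabla B^{\eps}_t\|_{\infty}\leq R$ for all $t$ and $\eps$, and set $r=1/(2R)$. After discarding finitely many terms, we have $\eps^{\alpha}\|\partial_tB^{\eps}\|_{\infty}\leq\frac12$.

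We use the variable $w=\eps v$ and define
$$F_{\eps}(w):=\eps^{-d-\alpha}F(w/\eps),\qquad F_0(w):=\kappa_0|w|^{-d-\alpha}.$$
By \eqref{tail} and the boundedness of $F$,
\begin{equation}\label{Feps}
F_{\eps}\lesssim F_0,\qquad F_{\eps}\to F_0\ \text{ a.e.},\qquad\int(1\wedge|w|^2)F_0\,\dd w<\infty.
\end{equation}
Set $h^{\eps}(t,x,w):=(f^{\eps}/F)(t,x,w/\eps)$ and $q^{\eps}:=h^{\eps}-\rho^{\eps}$. We omit the superscript $\eps$ in this section and in Lemma \ref{weak}. Since $F\,\dd v=\eps^{\alpha}F_{\eps}\,\dd w$,
\begin{equation}\label{mean}
\rho=\eps^{\alpha}\int hF_{\eps}\,\dd w,\qquad\int qF_{\eps}\,\dd w=0,\qquad\|f\|^2=\eps^{\alpha}\iint h^2F_{\eps}\,\dd w\,\dd x.
\end{equation}
Equation \eqref{eqB} becomes
\begin{equation}\label{eqh}
(\eps^{\alpha}\partial_t+w\cdot\nabla_x)h+q=\eps^{\alpha}(\partial_tB)h.
\end{equation}

Let $b:=B\mathbf 1_{|w|\leq r}$. This function is Lipschitz in $(t,x)$, uniformly in $w$, so the product rule along characteristics gives
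\begin{equation}\label{key}
(\eps^{\alpha}\partial_t+w\cdot\nabla_x)(e^{-b}h)=e^{-b}(\theta h-q),\qquad
\theta:=\begin{cases}-w\cdot\nabla B,&|w|\leq r,\\ \eps^{\alpha}\partial_tB,&|w|>r.\end{cases}
\end{equation}
The choice of $r$ ensures that $|\theta|\leq\frac12$.

\begin{prop}\label{bound}
We have
\begin{equation}\label{energy}
\sup_{t\leq T}\|f_t\|^2+\int_0^T\!\!\iint q^2F_{\eps}\,\dd w\,\dd x\,\dd t\lesssim1.
\end{equation}
\end{prop}
\begin{proof}
The energy
$$\mathcal E(t):=\frac{\eps^{\alpha}}{2}\iint e^{-2b}h^2F_{\eps}\,\dd w\,\dd x$$
is comparable to $\|f_t\|^2$. Free transport preserves the measure $F_{\eps}\,\dd w\,\dd x$, so \eqref{key} shows that $\mathcal E$ is absolutely continuous with
$$\mathcal E'=\iint e^{-2b}(\theta h-q)hF_{\eps}\,\dd w\,\dd x.$$
Substitute $h=\rho+q$ and add $\iint e^{-2B}\rho qF_{\eps}$, which vanishes by \eqref{mean}. This gives
$$\mathcal E'=\iint\Big[-(1-\theta)e^{-2b}q^2+\zeta\rho q+\theta e^{-2b}\rho^2\Big]F_{\eps}\,\dd w\,\dd x,\qquad\zeta:=2\theta e^{-2b}+e^{-2B}-e^{-2b}.$$

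In the first term, $(1-\theta)e^{-2b}\geq\frac12e^{-2R}$. In the second, $|\zeta|\lesssim1\wedge|w|$, because $b=B$ for $|w|\leq r$. Young's inequality then gives
$$|\zeta\rho q|\leq\tfrac14e^{-2R}q^2+C(1\wedge|w|^2)\rho^2,$$
with $C$ depending only on $R$. In the third term, $\theta e^{-2b}$ is odd in $w$ on $\{|w|\leq r\}$ while $F_{\eps}$ is even, so
$$\Big|\int\theta e^{-2b}F_{\eps}\,\dd w\Big|\leq\frac12\int_{|w|>r}F_{\eps}\,\dd w\lesssim1.$$
Using \eqref{Feps}, we arrive at
$$\mathcal E'+\tfrac14e^{-2R}\iint q^2F_{\eps}\,\dd w\,\dd x\lesssim\|\rho\|^2_{L^2_x}\lesssim\mathcal E,$$
and Gronwall's lemma proves \eqref{energy}.
\end{proof}

\section{Compactness}
The density of slow particles is
$$\sigma^{\eps}:=\eps^{\alpha}\int_{|w|\leq r}h^{\eps}F_{\eps}\,\dd w.$$
By the Cauchy--Schwarz inequality and \eqref{energy}, uniformly in $t$,
\begin{equation}\label{close}
\|\rho^{\eps}_t-\sigma^{\eps}_t\|_{L^2_x}\leq\Big(\eps^{\alpha}\int_{|w|>r}F_{\eps}\,\dd w\Big)^{\frac12}\|f^{\eps}_t\|\lesssim\eps^{\frac{\alpha}{2}}.
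\end{equation}
For $\psi\in H^1$, define
$$\Gamma\psi(x,w):=\mathbf 1_{|w|\leq r}\,w\cdot\nabla\psi(x)+\mathbf 1_{|w|>r}\,\psi(x).$$
By \eqref{Feps},
\begin{equation}\label{Gamma}
\iint|\Gamma\psi|^2F_0\,\dd w\,\dd x\lesssim\|\psi\|^2_{H^1}.
\end{equation}

\begin{lemma}\label{weak}
For all $\varphi\in H^1$ and $t\in[0,T]$,
\begin{equation}\label{weakeq}
(\sigma^{\eps}_t,e^{-B^{\eps}_t}\varphi)=(\sigma^{\eps}_0,\varphi)+\int_0^t\!\!\iint q^{\eps}\,\Gamma(e^{-B^{\eps}_s}\varphi)\,F_{\eps}\,\dd w\,\dd x\,\dd s.
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{key} against $\varphi(x)\mathbf 1_{|w|\leq r}F_{\eps}(w)$. With $\psi=e^{-B}\varphi$, we get
$$\frac{\dd}{\dd t}(\sigma,\psi)=\iint_{|w|\leq r}(h\,w\cdot\nabla\psi-q\psi)F_{\eps}\,\dd w\,\dd x.$$
Since $F_{\eps}$ is even, $h$ may be replaced by $q=h-\rho$ in the first term. In the second, \eqref{mean} gives $-\int_{|w|\leq r}qF_{\eps}\,\dd w=\int_{|w|>r}qF_{\eps}\,\dd w$.
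\end{proof}

\begin{prop}\label{compact}
There are a subsequence and a weakly continuous map $\rho:[0,T]\to L^2_x$ such that $\rho^{\eps}_t\rightharpoonup\rho_t$ in $L^2_x$ for every $t$, and $\rho^{\eps}\to\rho$ in $C([0,T],S^{-\eta})$ for every $\eta>0$.
\end{prop}
\begin{proof}
The functions $u^{\eps}_t:=e^{-B^{\eps}_t}\sigma^{\eps}_t$ stay in a fixed closed ball of $L^2_x$, which is compact and metrizable for the weak topology. By \eqref{weakeq}, \eqref{energy} and \eqref{Gamma},
$$|(u^{\eps}_t-u^{\eps}_s,\varphi)|\lesssim|t-s|^{\frac12}\|\varphi\|_{H^1}.$$
Ascoli's theorem provides a subsequence and a weakly continuous $u$ such that $u^{\eps}_{t_{\eps}}\rightharpoonup u_t$ whenever $t_{\eps}\to t$. Set $\rho=e^Bu$. By \eqref{hypB} and \eqref{close}, $\rho^{\eps}_{t_{\eps}}\rightharpoonup\rho_t$ in $L^2_x$, and the convergence is strong in $S^{-\eta}$ by the compact embedding. As this holds for every choice of $t_{\eps}\to t$, the convergence in $S^{-\eta}$ is uniform on $[0,T]$.
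\end{proof}

\section{Convergence}
\begin{proof}[Proof of Theorem \ref{det}]
Proposition \ref{compact} applies to every subsequence. In view of Lemma \ref{uniq}, it suffices to show that any limit $\rho$ it provides is a solution driven by $B$.

Let $\mathcal H:=L^2((0,T)\times\R^d\times\R^d,F_0\,\dd t\,\dd x\,\dd w)$. By \eqref{Feps} and \eqref{energy}, $q^{\eps}F_{\eps}/F_0$ is bounded in $\mathcal H$. Extracting again, we assume that it converges weakly in $\mathcal H$ to some $q$.

Fix $\varphi\in H^1$ and set $\psi=e^{-B}\varphi$. By \eqref{hypB}, $e^{-B^{\eps}}\varphi\to\psi$ in $C([0,T],H^1)$. Hence $\Gamma(e^{-B^{\eps}}\varphi)\to\Gamma\psi$ strongly in $\mathcal H$, by \eqref{Gamma}. Using \eqref{close}, we pass to the limit in \eqref{weakeq}:
\begin{equation}\label{limit}
(\rho_t,\psi_t)=(\rho_0,\varphi)+\int_0^t\!\!\iint q\,\Gamma\psi_s\,F_0\,\dd w\,\dd x\,\dd s.
\end{equation}

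To identify $q$, test \eqref{eqh} against $\phi F_{\eps}$, where $\phi\in C_c^{\infty}((0,T)\times\R^d\times(\R^d\setminus\{0\}))$:
$$\iiint\big[q^{\eps}\phi-(\rho^{\eps}+q^{\eps})\,w\cdot\nabla_x\phi\big]F_{\eps}=\eps^{\alpha}\iiint h^{\eps}\,(\partial_t\phi+\phi\,\partial_tB^{\eps})F_{\eps}.$$
On the support of $\phi$, the function $F_{\eps}$ converges boundedly to $F_0$, and $h^{\eps}F_{\eps}=\rho^{\eps}F_{\eps}+q^{\eps}F_{\eps}$ is bounded in $L^2$. The right-hand side therefore tends to zero, by \eqref{hypB}. Since $F_0$ is smooth and positive for $w\neq0$, we obtain $q+w\cdot\nabla_x(\rho+q)=0$ in the sense of distributions on $\{w\neq0\}$. In Fourier variables,
\begin{equation}\label{qhat}
\hat q=-\frac{iz}{1+iz}\,\hat\rho\quad\text{a.e.},\qquad z:=w\cdot\xi.
\end{equation}

The only integral to compute is the symbol found in \cite{MMM}. By \eqref{cda},
\begin{equation}\label{symbol}
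\int\frac{z^2}{1+z^2}\,F_0\,\dd w=\int_0^{\infty}e^{-s}\int(1-\cos(sz))F_0\,\dd w\,\dd s=\kappa|\xi|^{\alpha}.
\end{equation}
It follows from \eqref{qhat} and \eqref{symbol} that
$$\kappa\int_0^T\!\!\int|\xi|^{\alpha}|\hat\rho|^2\,\dd\xi\,\dd t=\|q\|^2_{\mathcal H}<\infty,$$
so $\rho\in L^2(0,T;H^{\alpha/2})$. Moreover, for almost every time, Plancherel's identity gives
$$\iint q\,\Gamma\psi\,F_0\,\dd w\,\dd x=-\iint\Big[\mathbf 1_{|w|\leq r}\frac{z^2}{1+iz}+\mathbf 1_{|w|>r}\frac{iz}{1+iz}\Big]\hat\rho\,\overline{\hat\psi}\,F_0\,\dd w\,\dd\xi,$$
and the integrals converge absolutely by the Cauchy--Schwarz inequality. Both fractions have even part $z^2/(1+z^2)$, and their odd parts integrate to zero in $w$. By \eqref{symbol}, the right-hand side equals $-\kappa\D(\rho,\psi)$. Thus \eqref{limit} is exactly \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}, in the following form. Let $\mathcal X$ and $\mathcal Y$ be separable metric spaces, and let $G_{\eps}:\mathcal X_{\eps}\to\mathcal Y$, $\eps\geq0$, be maps defined on subsets of $\mathcal X$. Suppose that $G_{\eps}(a^{\eps})\to G_0(a)$ whenever $a^{\eps}\in\mathcal X_{\eps}$ converges to $a\in\mathcal X_0$ along a sequence $\eps\to0$. If $\mathcal X_{\eps}$-valued random variables $X^{\eps}$ converge in law to an $\mathcal X_0$-valued random variable $X$, then $G_{\eps}(X^{\eps})$ converges in law to $G_0(X)$. The maps $G_{\eps}$ themselves need not be measurable.

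Take $\mathcal X=\{a\in C([0,T],U):a(0)=0\}$ and $\mathcal Y=C([0,T],S^{-\eta})$. For $\eps>0$, let $\mathcal X_{\eps}$ consist of those $a$ for which $\Lambda a$ is regular with $\|\partial_t\Lambda a\|_{\infty}\leq KS\eps^{-\alpha/2}$. Let $G_{\eps}(a)$ be the density of the solution of \eqref{eqB} with $B^{\eps}=\Lambda a$. Let $\mathcal X_0$ consist of those $a$ for which a solution driven by $\Lambda a$ exists, and let $G_0(a)$ be this solution.

Since $\Lambda$ is bounded and $\eps^{\alpha}\cdot\eps^{-\alpha/2}\to0$, Theorem \ref{det} gives the required convergence of the maps $G_{\eps}$. By construction, $\beta^{\eps}\in\mathcal X_{\eps}$ and $\rho^{\eps}=G_{\eps}(\beta^{\eps})$. By Lemmas \ref{ito} and \ref{uniq}, almost surely $\beta\in\mathcal X_0$ and $G_0(\beta)$ is the solution of \eqref{spde}. Finally, $\beta^{\eps}\to\beta$ in law by Proposition \ref{clt}. Hence $\rho^{\eps}$ converges in law in $C([0,T],S^{-\eta})$ to the solution of \eqref{spde}.
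\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BR} V. Barbu, M. R\"ockner, An operatorial approach to stochastic partial differential equations driven by linear multiplicative noise, \emph{J. Eur. Math. Soc.} 17 (2015); arXiv:1402.4940.
\bibitem{BB} G. Basile, A. Bovier, Convergence of a kinetic equation to a fractional diffusion equation, \emph{Markov Process. Related Fields} 16 (2010); arXiv:0909.3385.
\bibitem{BRR} C.-E. Br\'ehier, S. Rakotonirina-Ricquebourg, Asymptotic behavior of a class of multiple time scales stochastic kinetic equations, arXiv:2106.06417.
\bibitem{CMT} J. A. Ca\~nizo, S. Mischler, N. Tassi, Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach, arXiv:2605.24685.
\bibitem{CKS} E. A. Carlen, S. Kusuoka, D. W. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
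\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.
\bibitem{davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
\bibitem{DV} A. Debussche, J. Vovelle, Diffusion limit for a stochastic kinetic problem, \emph{Commun. Pure Appl. Anal.} 11 (2012); arXiv:1103.2664.
\bibitem{DGP} P. Degond, T. Goudon, F. Poupaud, Diffusion limit for nonhomogeneous and non-micro-reversible processes, \emph{Indiana Univ. Math. J.} 49 (2000).
\bibitem{DM} S. De Moor, Fractional diffusion limit for a stochastic kinetic equation, arXiv:1311.4743.
\bibitem{doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977).
\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
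\bibitem{gordin} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, Limit theorems for additive functionals of a Markov chain, \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{KM} D. Kelly, I. Melbourne, Deterministic homogenization for fast-slow systems with chaotic noise, \emph{J. Funct. Anal.} 272 (2017); arXiv:1409.5748.
\bibitem{mellet} A. Mellet, Fractional diffusion limit for collisional kinetic equations: a moments method, \emph{Indiana Univ. Math. J.} 59 (2010); arXiv:0910.1570.
\bibitem{MMM} A. Mellet, S. Mischler, C. Mouhot, Fractional diffusion limit for collisional kinetic equations, \emph{Arch. Ration. Mech. Anal.} 199 (2011); arXiv:0809.2455.
\bibitem{psv} G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.
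\bibitem{PR} C. Pr\'ev\^ot, M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.
\bibitem{RR} S. Rakotonirina-Ricquebourg, Diffusion limit for a stochastic kinetic problem with unbounded driving process, arXiv:2009.10406.
\bibitem{sussmann} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978).
\bibitem{temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\bibitem{VW} A. W. van der Vaart, J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.
\end{thebibliography}
\end{document}
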